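\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[A Polish space with $\aleph_1$ types of countable dense subsets]{There is a Polish space with exactly $\aleph_1$ types of countable dense subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two countable dense subsets of a space have the same type if some homeomorphism of the space carries one onto the other. Hru\v{s}\'ak and van Mill asked whether every Polish space has either countably many or continuum many types, and they related this question to Vaught's Conjecture. We prove the following in $\ZFC$:
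\begin{itemize}
\item There is a connected, one-dimensional, $\sigma$-compact Polish space that has exactly $\aleph_1$ types, and does not have perfectly many,
\item Every zero-dimensional Polish space has either countably many or perfectly many types.
\end{itemize}
So the answer is negative unless the Continuum Hypothesis holds, and the counterexample has the least possible dimension. We also determine which cardinals occur as the number of types of a $\sigma$-compact space. The locally compact case, which is an instance of the Topological Vaught Conjecture, is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work in $\ZFC$, and the word \emph{space} is reserved for separable metrizable spaces. Two countable dense subsets $D$ and $E$ of a space $X$ \emph{have the same type} if $h[D]=E$ for some homeomorphism $h:X\longrightarrow X$. The \emph{number of types} of $X$ is the number of classes of this equivalence relation. It never exceeds $\cccc=2^{\aleph_0}$.

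The spaces with a single type are called \emph{countable dense homogeneous}. Their study goes back to Cantor, Brouwer and Fr\'echet (see the survey \cite{hrusak_van_mill_open}), and they include all manifolds without boundary, the Cantor set and the Baire space. Other values are easy to produce. The topological sum of $n$ copies of $[0,1)$ has $n+1$ types, the sum of infinitely many copies has $\aleph_0$ types, and a countable compact space of infinite Cantor-Bendixson rank has $\cccc$ types.

For definable spaces, having few types is a severe restriction. This is shown by the next two theorems, taken from \cite{hrusak_zamora} and \cite{hrusak_van_mill_nearly} respectively.

\begin{theorem}[Hru\v{s}\'ak, Zamora Avil\'es]
Every countable dense homogeneous Borel space is Polish.
\end{theorem}

\begin{theorem}[Hru\v{s}\'ak, van Mill]\label{theorem_hvm}
Every Borel space with fewer than $\cccc$ types is Polish.
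\end{theorem}

Theorem \ref{theorem_hvm} reduces the search for intermediate values among Borel spaces to the following problem, which was raised in \cite{hrusak_van_mill_nearly} (see also \cite{hrusak_van_mill_open}).

\begin{question}[Hru\v{s}\'ak, van Mill]\label{question_main}
Does every Polish space have either countably many or $\cccc$ many types?
\end{question}

Hru\v{s}\'ak and van Mill showed that this question is closely related to the Topological Vaught Conjecture, which asserts that a continuous action of a Polish group on a Polish space has either countably many or perfectly many orbits. In particular, the conjecture gives a positive answer for locally compact spaces (see Proposition \ref{proposition_locally_compact}). As far as we know, the question has remained open, even for $\sigma$-compact Polish spaces.

Our main result is that there is a $\sigma$-compact Polish space with exactly $\aleph_1$ types (see Theorem \ref{theorem_main}). Hence a positive answer to Question \ref{question_main} is equivalent to the Continuum Hypothesis $\CH$. The space does not have perfectly many types, so the result has content under $\CH$ as well. In Section \ref{section_optimality}, we deduce the complete list of cardinals that occur for $\sigma$-compact spaces, and we explain why Vaught's Conjecture is not affected. Our example is one-dimensional, and Section \ref{section_zero} shows that no zero-dimensional example exists.

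The proof has a parallel in \cite{agostini_medini}, where Agostini and Medini showed that every zero-dimensional analytic space is a countable union of homogeneous subspaces. Their idea, which develops one of Michalewski \cite{michalewski}, is to make a classification up to homeomorphism unnecessary. They cover the space by a few pieces, in which copies of one fixed set have been planted so densely that all the required embeddings exist. A Cantor-Bernstein type theorem of van Engelen \cite{van_engelen} then turns embeddings into homeomorphisms. Four pieces suffice for a nowhere countable space, while scattered spaces can resist every finite decomposition.

We work with countable linear orders rather than analytic spaces. In Section \ref{section_planting}, we plant a copy of a fixed continuum on every $m$-tuple of rationals, for each $m$. The resulting space cannot tell an increasing map from one that is increasing on each of finitely many pieces. In Section \ref{section_main}, the Cantor-Bernstein argument turns order embeddings into homeomorphisms of this space, again using four pieces. All orders that contain the universal order $\QQQ$ become indistinguishable, and Laver's theorem bounds the number of the others. Well-orders resist finite decompositions, and they supply $\aleph_1$ different types.

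Two further ideas have precedents. Counting types by counting the orbits of a permutation group is in the spirit of \cite{hrusak_van_mill_nearly}. Kulikov \cite{kulikov} showed that the failure of local compactness at a single point can take a homeomorphism problem beyond the reach of Polish group actions, and the point $\ast$ of Section \ref{section_planting} plays a similar role.

\section{Preliminaries, terminology and notation}\label{section_preliminaries}

Undefined notions can be found in \cite{engelking} and \cite{kechris}. We denote by $\HH(X)$ the group of homeomorphisms of $X$, and by $X^{(k)}$ the $k$-th Cantor-Bendixson derivative of $X$. A \emph{continuum} is a non-empty compact connected space. The words \emph{increasing} and \emph{decreasing} are meant in the strict sense. For a countable set $P$, we identify $\PP(P)$ with the space $2^P$.

Given an infinite Polish space $X$, set
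$$
\DD(X)=\{a\in X^\omega:a\text{ is injective and }\ran(a)\text{ is dense in }X\}.
$$
This is a $\mathsf{G}_\delta$ subset of $X^\omega$, hence a Polish space. Write $a\sim_X b$ if $\ran(a)$ and $\ran(b)$ have the same type. An equivalence relation on a Polish space has \emph{perfectly many} classes if some copy of $2^\omega$ consists of pairwise inequivalent points. We say that $X$ has \emph{perfectly many types} if $\sim_X$ has perfectly many classes. The following remark will be used twice.
\begin{itemize}
\item[$(\dagger)$] If $D$ and $P$ are countable subsets of $X$, and $D$ is dense, then there is a continuous function $\PP(P)\longrightarrow\DD(X)$ that maps each $A$ to an enumeration of $D\cup A$.
\end{itemize}
To see this, list $D\cup A$ in the order given by a fixed enumeration of $D\cup P$.

Given linear orders $A$ and $B$, write $A\leq B$ if there is an increasing function $A\longrightarrow B$, and write $A\equiv B$ if $A\leq B$ and $B\leq A$. Recall that $A\leq\QQQ$ for every countable $A$. A quasi-order $\preceq$ is a \emph{well-quasi-order} if for every sequence $\langle x_n:n\in\omega\rangle$ there are $m<n$ with $x_m\preceq x_n$. By Ramsey's Theorem, the intersection of finitely many well-quasi-orders on a set is a well-quasi-order. We will need the following three classical results (see \cite{laver}, \cite{burgess} and \cite[Theorem 19.7]{kechris} respectively).

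\begin{theorem}[Laver]\label{theorem_laver}
The countable linear orders are well-quasi-ordered by $\leq$.
\end{theorem}

\begin{theorem}[Burgess]\label{theorem_burgess}
An analytic equivalence relation on a Polish space has either at most $\aleph_1$ or perfectly many classes.
\end{theorem}

\begin{theorem}[Galvin]\label{theorem_galvin}
Suppose that the two-element subsets of $2^\omega$ are colored with finitely many colors, and that each color class has the Baire property as a subset of $2^\omega\times 2^\omega$. Then there is a copy of $2^\omega$ in $2^\omega$ all of whose two-element subsets have the same color.
\end{theorem}

We will use the last two through the following folklore consequence.

\begin{lemma}\label{lemma_wqo}
Let $\preceq$ be an analytic well-quasi-order on a Polish space. Then the equivalence relation ``$x\preceq y$ and $y\preceq x$'' has at most $\aleph_1$ classes, and it does not have perfectly many.
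\end{lemma}
\begin{proof}
By Theorem \ref{theorem_burgess}, it suffices to find two distinct equivalent points in any given copy $C$ of $2^\omega$. Let $<$ be the lexicographic order on $C$. For $x<y$ in $C$, color $\{x,y\}$ with the truth values of $x\preceq y$ and $y\preceq x$. Analytic sets have the Baire property, so Theorem \ref{theorem_galvin} gives an uncountable $C'\subseteq C$ on which the coloring is constant. Being uncountable, $C'$ contains an infinite increasing sequence and an infinite decreasing sequence. Since $\preceq$ is a well-quasi-order, the former shows that the first truth value is ``true'' on $C'$, and the latter shows that so is the second. Hence all points of $C'$ are equivalent.
\end{proof}

Finally, let $M$ denote the Menger curve. We will only use the properties of $M$ listed below (see \cite{anderson_1}, \cite{anderson_2} and \cite{bestvina}). The $2$-sphere has all of them apart from its dimension, so the reader may picture a sphere throughout.

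\begin{theorem}[Anderson]\label{theorem_anderson}
The space $M$ is a one-dimensional locally connected continuum with the following properties:
\begin{itemize}
\item $V\setminus\{z\}$ is connected whenever $V\subseteq M$ is open and connected, and $z\in V$,
\item $M$ is strongly locally homogeneous. That is, $M$ has a base of open sets $V$ such that for all $x,y\in V$ there exists $u\in\HH(M)$ that maps $x$ to $y$ and is the identity outside $V$.
\end{itemize}
\end{theorem}

\section{Planting continua}\label{section_planting}

Fix a countably infinite set $S$, and let $T$ be the set of all injective sequences $t:m\longrightarrow S$ with $1\leq m<\omega$. A \emph{weight} is an unbounded function $w:T\longrightarrow\omega\setminus\{0\}$. Given a weight $w$, let $G_w$ be the group of all permutations $g$ of $S$ such that
$$
\lim_{n}w(t_n)=\infty\quad\text{iff}\quad\lim_{n}w(g\circ t_n)=\infty
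$$
for every sequence $\langle t_n:n\in\omega\rangle$ in $T$. This section is devoted to the following theorem, which reduces our problem to combinatorics.

\begin{theorem}\label{theorem_realization}
Let $w$ be a weight. Then there exist a connected, one-dimensional, $\sigma$-compact Polish space $X_w\supseteq S$ and a point $\ast\in X_w\setminus S$ such that $S\cup\{\ast\}$ is closed and nowhere dense, and the following are equivalent for all countable dense $D,E\subseteq X_w$:
\begin{enumerate}
\item[(a)] $D$ and $E$ have the same type,
\item[(b)] $D\cap\{\ast\}=E\cap\{\ast\}$, and $g[D\cap S]=E\cap S$ for some $g\in G_w$.
\end{enumerate}
\end{theorem}

We begin with the continua that will be planted. Given $1\leq m<\omega$, pick pairwise disjoint sets $F_i\subseteq M$ with $|F_i|=i+2$ for $i<m$. Let $K_m$ be the quotient of $M$ obtained by collapsing each $F_i$ to a point $p_{m,i}$. Set $U_m=K_m\setminus\{p_{m,i}:i<m\}$, which we identify with $M\setminus\bigcup_{i<m}F_i$, and pick $c_m\in U_m$. By rescaling and truncating any compatible metric, we obtain a compatible metric $d_m\leq 1$ on $K_m$ in which the points $c_m,p_{m,0},\ldots,p_{m,m-1}$ are at distance $1$ from one another.

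Item (3) below is the usual argument for countable dense homogeneity (see \cite{bennett} and \cite{anderson_curtis_van_mill}), which we include because we need control on the homeomorphism.

\begin{lemma}\label{lemma_models}
Let $1\leq m,n<\omega$.
\begin{enumerate}
\item $K_m$ is a one-dimensional continuum, and $U_m$ is a connected dense open subset of $K_m$.
\item If $h:K_m\longrightarrow K_n$ is a homeomorphism, then $m=n$ and $h(p_{m,i})=p_{m,i}$ for each $i<m$.
\item If $D$ and $E$ are countable dense subsets of $U_m$ and $\varepsilon>0$, then there exists $h\in\HH(K_m)$ such that $h[D]=E$ and $d_m(h(z),z)<\varepsilon$ for every $z\in K_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
To see that $U_m$ is connected, remove the points of $\bigcup_{i<m}F_i$ from $M$ one at a time and apply Theorem \ref{theorem_anderson}. The dimension is computed by the Countable Sum Theorem \cite[Theorem 7.2.1]{engelking}. The rest of (1) is clear.

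Define the \emph{valence} of $z\in K_m$ as the least $k$ such that $z$ has arbitrarily small open neighborhoods $V$ for which $V\setminus\{z\}$ has at most $k$ components. Points of $U_m$ have valence $1$. Now choose small, pairwise disjoint, connected open neighborhoods in $M$ of the points of $F_i$, and let $V$ be the image of their union in $K_m$. Then $V$ is an open neighborhood of $p_{m,i}$, and $V\setminus\{p_{m,i}\}$ has exactly $i+2$ components, each of which has $p_{m,i}$ in its closure. It follows that $p_{m,i}$ has valence $i+2$. Since homeomorphisms preserve valence, (2) holds.

To prove (3), recall that
$$
\rho(f,g)=\max_z d_m(f(z),g(z))+\max_z d_m(f^{-1}(z),g^{-1}(z))
$$
is a complete metric on $\HH(K_m)$ that induces the topology of uniform convergence (see \cite[Section 9.B]{kechris}). We will construct $h_k\in\HH(K_m)$ and finite sets $D_k\subseteq D$, starting with $h_0=\mathrm{id}$ and $D_0=\varnothing$, so that:
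\begin{itemize}
\item $D_k\subseteq D_{k+1}$, the maps $h_k$ and $h_{k+1}$ agree on $D_k$, and $h_k[D_k]\subseteq E$,
\item $\rho(h_k,h_{k+1})<\varepsilon 2^{-k-2}$.
\end{itemize}
Notice that $h_k[U_m]=U_m$ by (2).

At even steps, let $x$ be the first element of $D\setminus D_k$ in a fixed enumeration of $D$. Choose a set $V$ from the base of Theorem \ref{theorem_anderson} with $h_k(x)\in V\subseteq U_m\setminus h_k[D_k]$, then choose $y\in E\cap V$. At odd steps, let $y$ be the first element of $E\setminus h_k[D_k]$ in a fixed enumeration of $E$. Choose such a set $V$ with $y\in V\subseteq U_m\setminus h_k[D_k]$, then choose $x\in D$ with $h_k(x)\in V$. In both cases, there is $u\in\HH(K_m)$ that maps $h_k(x)$ to $y$ and is the identity outside $V$. Set $h_{k+1}=u\circ h_k$ and $D_{k+1}=D_k\cup\{x\}$. The bound on $\rho$ holds provided that $V$ was chosen small enough. The limit of the $h_k$ is as required.
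\end{proof}

Next we construct $X_w$. For each $t\in T$ of length $m$, take a copy $K_t$ of $K_m$, and denote by $U_t$, $c_t$ and $d_t$ the corresponding copies of $U_m$, $c_m$ and $d_m$. Let $Y$ be the set obtained from the disjoint union of $S$ and the $K_t$ by identifying the copy of $p_{m,i}$ in $K_t$ with $t(i)$, for all $t$ and $i$. Thus $Y$ is the disjoint union of $S$ and the sets $U_t$, and $K_t=U_t\cup\ran(t)$. We call the sets $K_t$ \emph{pieces}, and the elements of $S$ \emph{vertices}.

A \emph{chain} is a finite sequence in $Y$ in which any two consecutive points lie in a common piece $K_t$. Its \emph{length} is the sum of the corresponding distances $d_t$. This is unambiguous, because distinct pieces meet only in vertices, and distinct vertices are at distance $1$ in every piece that contains both. Let $d(y,y')$ be the minimum of $1$ and the infimum of the lengths of the chains from $y$ to $y'$.

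Repeated consecutive points, and intermediate points that are not vertices, can be deleted from a chain without increasing its length. Once this is done, a chain of length less than $1$ contains at most one vertex. Therefore $d$ is a metric, and it is described as follows:
\begin{itemize}
\item $d$ agrees with $d_t$ on $K_t$,
\item If $y$ and $y'$ lie in no common piece and $d(y,y')<1$, then $y\in U_t$ and $y'\in U_{t'}$ for some $t\neq t'$, and $d(y,y')=d_t(y,s)+d_{t'}(s,y')$ for some vertex $s\in K_t\cap K_{t'}$.
\end{itemize}
Give $Y$ the topology induced by $d$. Then each $K_t$ is a continuum, each $U_t$ is open in $Y$, and $S$ is closed and discrete in $Y$. Set $U=\bigcup_{t\in T}U_t$.

So far, the construction is symmetric under all permutations of $S$. The weight enters through one additional point. For $y\in K_t$, define
$$
\chi(y)=\max\left\{0,\frac{1}{d(y,c_t)}-2\right\}\quad\text{and}\quad\phi(y)=\min\{w(t),\chi(y)\},
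$$
where $\chi(c_t)=\infty$. Both functions vanish at every point within distance $1/2$ of a vertex. Hence they are well-defined, and $\phi:Y\longrightarrow[0,\infty)$ is continuous. Since $K_t$ is connected, $\phi[K_t]=[0,w(t)]$.

Let $X_w=Y\cup\{\ast\}$, where $Y$ is an open subspace and the sets
$$
B_n=\{\ast\}\cup\{y\in Y:\phi(y)>n\}
$$
for $n\in\omega$ form a local base at the new point $\ast$. So a sequence $\langle y_n:n\in\omega\rangle$ in $Y$ converges to $\ast$ iff $\phi(y_n)\to\infty$.

\begin{lemma}\label{lemma_space}
$X_w$ is a connected, one-dimensional, $\sigma$-compact Polish space. The set $U$ is open and dense in $X_w$, and it consists precisely of the points that have a compact neighborhood.
\end{lemma}
\begin{proof}
The closure of $B_{n+1}$ is contained in $B_n$, and $\phi$ is locally bounded on $Y$. It follows that $X_w$ is a regular second-countable $\mathsf{T}_1$ space, hence separable and metrizable. It is the union of $\{\ast\}$ and the countably many pieces, so it is $\sigma$-compact and one-dimensional. It is also the union of the three locally compact subspaces $U$, $S$ and $\{\ast\}$. Each of them is $\mathsf{G}_\delta$ in a completion of $X_w$, so $X_w$ is Polish by \cite[Theorem 3.11]{kechris}.

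Every piece contains a vertex, and any two vertices lie in a common piece, so $Y$ is connected. Since $w$ is unbounded, $Y$ is dense in $X_w$. Hence $X_w$ is connected and $U$ is dense.

It is clear that $U$ is open and locally compact. Let $s\in S$ and $0<\varepsilon<1/2$. In each of the infinitely many pieces that contain $s$, pick a point at distance exactly $\varepsilon$ from $s$. These points are at distance $2\varepsilon$ from one another, and $\phi$ vanishes on them. So they form an infinite closed discrete subset of $X_w$. As $\varepsilon$ was arbitrary, $s$ has no compact neighborhood.

Similarly, let $n\in\omega$. In each of the infinitely many pieces $K_t$ with $w(t)>n$, pick a point where $\phi$ takes the value $n+1$. These points are at distance $1$ from one another, so they form an infinite closed discrete subset of $X_w$ contained in $B_n$. Hence $\ast$ has no compact neighborhood.
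\end{proof}

\begin{lemma}\label{lemma_group}
Every $h\in\HH(X_w)$ satisfies $h(\ast)=\ast$ and $h[S]=S$. Moreover, the restrictions to $S$ of the elements of $\HH(X_w)$ are exactly the elements of $G_w$.
\end{lemma}
\begin{proof}
Let $h\in\HH(X_w)$. By Lemma \ref{lemma_space}, $h[U]=U$. The sets $U_t$ are the components of $U$, and the closure of $U_t$ is $K_t$. Therefore $h$ permutes the pieces. It follows that $h[Y]=Y$, $h(\ast)=\ast$ and $h[S]=S$. Let $g$ be the restriction of $h$ to $S$. If $h[K_t]=K_{t'}$, then Lemma \ref{lemma_models}(2) shows that $t$ and $t'$ have the same length and that $h(t(i))=t'(i)$ for each $i$. In other words, $h[K_t]=K_{g\circ t}$ for every $t\in T$.

Assume that $w(t_n)\to\infty$. Since $\phi(c_{t_n})=w(t_n)$, the points $c_{t_n}$ converge to $\ast$. Hence so do the points $h(c_{t_n})\in K_{g\circ t_n}$. This gives
$$
w(g\circ t_n)\geq\phi(h(c_{t_n}))\to\infty.
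$$
The same argument applies to $h^{-1}$, so $g\in G_w$.

Conversely, let $g\in G_w$. For each $t$, the pieces $K_t$ and $K_{g\circ t}$ are copies of the same $K_m$. The canonical bijections $K_t\longrightarrow K_{g\circ t}$ combine into an isometry $h$ of $Y$ onto itself that extends $g$ and satisfies $\chi\circ h=\chi$. Set $h(\ast)=\ast$. If the points $y_n\in K_{t_n}$ converge to $\ast$, then $w(t_n)\to\infty$ and $\chi(y_n)\to\infty$. Therefore
$$
\phi(h(y_n))=\min\{w(g\circ t_n),\chi(y_n)\}\to\infty.
$$
So $h$ is continuous at $\ast$. By symmetry, so is $h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_realization}]
By Lemmas \ref{lemma_space} and \ref{lemma_group}, it only remains to show that (b) implies (a). After moving $D$ by a homeomorphism that extends $g$, we may assume that $D\setminus U=E\setminus U$.

Enumerate $T=\{t_n:n\in\omega\}$ without repetitions. Since $U_{t_n}$ is open, both $D$ and $E$ meet it in a dense set. By Lemma \ref{lemma_models} and the uniform continuity of $\phi$ on $K_{t_n}$, there exists $h_n\in\HH(K_{t_n})$ such that:
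\begin{itemize}
\item $h_n$ fixes the vertices of $K_{t_n}$, and $h_n[D\cap U_{t_n}]=E\cap U_{t_n}$,
\item $d(h_n(y),y)<2^{-n}$ and $|\phi(h_n(y))-\phi(y)|<1$ for every $y\in K_{t_n}$.
\end{itemize}
Let $h$ be the bijection of $X_w$ that extends every $h_n$ and fixes $\ast$. Clearly $h[D]=E$.

Given $k\in\omega$, consider the function on $Y$ that agrees with $h_n$ on $K_{t_n}$ for $n<k$ and is the identity on $Y\setminus\bigcup_{n<k}U_{t_n}$. It is continuous, because it is continuous on each member of a finite closed cover. These functions converge uniformly to $h$ on $Y$, so $h$ is continuous on $Y$. It is continuous at $\ast$ because it changes $\phi$ by less than $1$. The inverses $h_n^{-1}$ satisfy the same estimates as the $h_n$, so $h^{-1}$ is also continuous.
\end{proof}

\section{There is a Polish space with exactly $\aleph_1$ types}\label{section_main}

In this section we take $S=\QQQ$. Only the order of $\QQQ$ will matter, as $S$ is discrete in $X_w$. Define
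$$
w(t)=\text{the maximal length of a decreasing subsequence of }t
$$
for $t\in T$, and observe that $w$ is a weight. A permutation of $\QQQ$ is \emph{piecewise increasing} if $\QQQ$ can be partitioned into finitely many sets on each of which it is increasing. We stress that these sets are arbitrary, and need not be intervals. The second half of the next proof is the argument of \cite{mirsky}.

\begin{lemma}\label{lemma_piecewise}
$G_w$ is the group of all piecewise increasing permutations of $\QQQ$.
\end{lemma}
\begin{proof}
Assume that $g$ is increasing on each of $n$ sets that partition $\QQQ$, and let $t\in T$. Pick a set $I$ of $w(g\circ t)$ indices on which $g\circ t$ is decreasing. One of the $n$ sets contains $t(i)$ for at least $|I|/n$ indices $i\in I$, and $t$ is decreasing on those indices. Hence $w(g\circ t)\leq n\cdot w(t)$. Since $g^{-1}$ is also increasing on each of $n$ sets that partition $\QQQ$, we get $w(t)\leq n\cdot w(g\circ t)$ as well. So $g\in G_w$.

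Conversely, let $g\in G_w$. Every increasing $t\in T$ has weight $1$, so there exists $n$ such that $w(g\circ t)\leq n$ for all such $t$. Given $q\in\QQQ$, let $r(q)$ be the maximal size of a finite set with maximum $q$ on which $g$ is decreasing. Then $1\leq r(q)\leq n$. If $q<q'$ and $g(q)>g(q')$, then $r(q)<r(q')$. Hence $g$ is increasing on each fiber of $r$.
\end{proof}

We can now turn embeddings into homeomorphisms. The following lemma has the role that van Engelen's theorem has in \cite{agostini_medini}.

\begin{lemma}\label{lemma_cantor_bernstein}
Let $A,B\subseteq\QQQ$ be such that $A\equiv B$ and $\QQQ\setminus A\equiv\QQQ\setminus B$. Then $g[A]=B$ for some $g\in G_w$.
\end{lemma}
\begin{proof}
Let $e:A\longrightarrow B$ and $e':B\longrightarrow A$ be increasing. By Banach's form of the Cantor-Bernstein Theorem (see \cite{banach}), there are partitions $A=A_0\cup A_1$ and $B=B_0\cup B_1$ such that $e[A_0]=B_0$ and $e'[B_1]=A_1$. Using $e$ on $A_0$ and the inverse of $e'$ on $A_1$, we obtain a bijection $A\longrightarrow B$ that is increasing on each of two sets. Do the same for the complements. The union of the two bijections is a permutation of $\QQQ$ that is increasing on each of four sets, so it belongs to $G_w$ by Lemma \ref{lemma_piecewise}.
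\end{proof}

\begin{theorem}\label{theorem_main}
There exists a connected, one-dimensional, $\sigma$-compact Polish space that has exactly $\aleph_1$ types of countable dense subsets, and does not have perfectly many types.
\end{theorem}
\begin{proof}
Let $X=X_w$ be given by Theorem \ref{theorem_realization}. For $a,b\in\DD(X)$, declare $a\preceq b$ if the following conditions hold:
\begin{itemize}
\item $\QQQ\cap\ran(a)\leq\QQQ\cap\ran(b)$,
\item $\QQQ\setminus\ran(a)\leq\QQQ\setminus\ran(b)$,
\item $\ast\in\ran(a)$ iff $\ast\in\ran(b)$.
\end{itemize}
The relation $\leq$ is analytic on $\PP(\QQQ)$, and $\{a:x\in\ran(a)\}$ is Borel for each $x\in X$. So $\preceq$ is analytic. By Theorem \ref{theorem_laver}, it is the intersection of three well-quasi-orders, hence a well-quasi-order. If $a\preceq b$ and $b\preceq a$, then $a\sim_X b$ by Lemma \ref{lemma_cantor_bernstein} and Theorem \ref{theorem_realization}. It follows from Lemma \ref{lemma_wqo} that $X$ has at most $\aleph_1$ types, and that it does not have perfectly many.

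For the lower bound, let $\Lambda$ be the set of countable ordinals that are ordinal powers of $\omega$. Then $|\Lambda|=\aleph_1$. Recall that whenever $\lambda\in\Lambda$ is partitioned into finitely many sets, one of them has order type $\lambda$. Fix a countable dense $D\subseteq U$, and pick $A_\lambda\subseteq\QQQ$ of order type $\lambda$ for each $\lambda\in\Lambda$.

Suppose that $D\cup A_\lambda$ and $D\cup A_\mu$ have the same type. By Theorem \ref{theorem_realization} and Lemma \ref{lemma_piecewise}, there is a piecewise increasing $g$ with $g[A_\lambda]=A_\mu$. Then $g$ is increasing on a subset of $A_\lambda$ of order type $\lambda$, so $\lambda\leq\mu$. By symmetry, $\lambda=\mu$. Hence $X$ has at least $\aleph_1$ types.
\end{proof}

\begin{corollary}
The following are equivalent:
\begin{itemize}
\item Every Polish space has either countably many or $\cccc$ many types,
\item $\CH$.
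\end{itemize}
\end{corollary}

\section{Optimality}\label{section_optimality}

We first show that, among $\sigma$-compact spaces, $\aleph_1$ is the only possible intermediate value.

\begin{theorem}\label{theorem_spectrum}
A cardinal $\kappa$ is the number of types of some $\sigma$-compact space iff $1\leq\kappa\leq\aleph_1$ or $\kappa=\cccc$.
\end{theorem}
\begin{proof}
All of these values occur, by Theorem \ref{theorem_main} and the examples in the introduction. Conversely, let $X$ be an infinite $\sigma$-compact space with fewer than $\cccc$ types. Then $X$ is Polish by Theorem \ref{theorem_hvm}. By Theorem \ref{theorem_burgess}, it suffices to show that $\sim_X$ is analytic.

Fix a compatible complete metric $d$ on $X$, a countable base $\mathcal{B}$, and compact sets $C_j$ for $j\in\omega$ that cover $X$. Given $a,b\in\DD(X)$, the function $a(n)\mapsto b(n)$ extends to a continuous function $X\longrightarrow X$ iff its oscillation vanishes at every point of $X$. By compactness, this is equivalent to the following Borel condition: for all $j,k\in\omega$ there is a finite cover of $C_j$ by members of $\mathcal{B}$ such that $d(b(n),b(n'))\leq 2^{-k}$ whenever $a(n)$ and $a(n')$ lie in a common member of the cover.

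If both $a(n)\mapsto b(n)$ and $b(n)\mapsto a(n)$ extend continuously, then the extensions are mutually inverse homeomorphisms. So $a\sim_X b$ iff there is a permutation $\pi$ of $\omega$ such that both $(a,b\circ\pi)$ and $(b\circ\pi,a)$ satisfy the above condition. Hence $\sim_X$ is analytic.
\end{proof}

The space of Theorem \ref{theorem_main} is locally compact outside the countable closed discrete set $S\cup\{\ast\}$. The next observation underlies the connection with Vaught's Conjecture found in \cite{hrusak_van_mill_nearly}. It shows that a locally compact example would refute the Topological Vaught Conjecture.

\begin{proposition}\label{proposition_locally_compact}
Let $X$ be an infinite locally compact space. Then $\sim_X$ is the orbit equivalence relation of a continuous action of a Polish group on $\DD(X)$.
\end{proposition}
\begin{proof}
Identify $\HH(X)$ with the stabilizer of the point at infinity in the homeomorphism group of the one-point compactification of $X$. This makes $\HH(X)$ a Polish group that acts continuously on $X$. Let $S_\infty$ be the Polish group of all permutations of $\omega$. The desired action of $\HH(X)\times S_\infty$ is $(h,\pi)\cdot a=h\circ a\circ\pi^{-1}$.
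\end{proof}

Orbits of continuous actions of Polish groups are Borel (see \cite[Theorem 15.14]{kechris}). So the following proposition shows that our example does not arise from such an action. The reason is the collapse of all orders that contain $\QQQ$.

\begin{proposition}
Let $X$ be the space constructed in the proof of Theorem \ref{theorem_main}. Then some class of $\sim_X$ is not Borel.
\end{proposition}
\begin{proof}
Set $I=\QQQ\cap(0,1)$, and fix a countable dense $D\subseteq U$. We claim that, for every $A\subseteq I$, the sets $D\cup A$ and $D\cup I$ have the same type iff $\QQQ\leq A$.

If $\QQQ\leq A$, then $A$, $I$ and their complements in $\QQQ$ all contain copies of $\QQQ$, so Lemma \ref{lemma_cantor_bernstein} applies. Conversely, assume that $g[I]=A$ for a piecewise increasing $g$. In any finite partition of $I$, some member is dense in an interval. Hence $g$ is increasing on a copy of $\QQQ$ contained in $I$, and $\QQQ\leq A$.

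It is well known that $\{A\subseteq I:\QQQ\leq A\}$ is not Borel, since being scattered is a complete coanalytic property of countable linear orders (see \cite[Section 33.A]{kechris}). By $(\dagger)$, this set is a continuous preimage of a class of $\sim_X$.
\end{proof}

\section{Dimension zero}\label{section_zero}

Here we show that the dimension in Theorem \ref{theorem_main} cannot be lowered. The counting argument is of the kind used for countable spaces of finite Cantor-Bendixson rank (see \cite{mazurkiewicz_sierpinski} and \cite{gillam}).

Call a space \emph{standard} if it is homeomorphic to a singleton, to $2^\omega$, or to the Baire space. Standard spaces are countable dense homogeneous, and their non-empty clopen subspaces are standard. Given a zero-dimensional Polish space $Z$, let $N(Z)$ be the set of points of $Z$ that have no standard clopen neighborhood. This set is closed and invariant under $\HH(Z)$. It is nowhere dense, by the classical characterizations of $2^\omega$ and the Baire space (see \cite[Theorems 7.4 and 7.7]{kechris}). Furthermore, $N(V)=N(Z)\cap V$ for every clopen $V\subseteq Z$.

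By a \emph{pair} we mean $(Z,D)$, where $Z$ is a zero-dimensional Polish space and $D$ is a countable dense subset of $Z$. Isomorphisms and topological sums of pairs are defined in the obvious way. A clopen $V\subseteq Z$ will be identified with the pair $(V,D\cap V)$.

\begin{lemma}\label{lemma_finite_rank}
For every $r\in\omega$ there is a finite set $\FF_r$ of pairs such that every pair $(Z,D)$ with $N(Z)^{(r)}=\varnothing$ is isomorphic to a sum of countably many copies of members of $\FF_r$.
\end{lemma}
\begin{proof}
If $N(Z)=\varnothing$, then $Z$ can be partitioned into countably many standard clopen sets. So three pairs suffice for $r=0$.

Now assume that $\FF_r$ is given, and that $N(Z)^{(r+1)}=\varnothing$. Then $N(Z)^{(r)}$ is closed and discrete, so $Z$ can be partitioned into countably many clopen sets, each containing at most one point of $N(Z)^{(r)}$. Those that contain none are sums of copies of members of $\FF_r$.

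Let $V$ be one that contains such a point $p$. Fix a local base $V=V_0\supseteq V_1\supseteq\cdots$ at $p$ consisting of clopen sets. By the inductive hypothesis, each \emph{ring} $V_n\setminus V_{n+1}$ is partitioned into clopen \emph{blocks}, each labeled by a member of $\FF_r$ to which it is isomorphic. After splitting off finitely many rings from $V$, we may assume that each $F\in\FF_r$ falls into one of the following cases:
\begin{enumerate}
\item No block has label $F$,
\item Infinitely many blocks have label $F$, but only finitely many in each ring,
\item Infinitely many rings contain infinitely many blocks with label $F$.
\end{enumerate}
We claim that the pair $V$ is determined up to isomorphism by the case into which each $F$ falls, and by whether $p\in D$. This leaves finitely many possibilities for $V$, and adding them to $\FF_r$ yields $\FF_{r+1}$.

So let $V'$, with distinguished point $p'$, have the same data as $V$. For each $F$, we match the blocks of $V$ labeled $F$ with those of $V'$. In case (2), use any bijection. In case (3), divide the rings on each side into consecutive finite groups, each containing infinitely many blocks labeled $F$, and match the blocks of the $j$-th group of $V$ with those of the $j$-th group of $V'$.

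Since $\FF_r$ is finite, a family of blocks of $V$ is contained in finitely many rings iff the family matched with it is. Therefore, combining isomorphisms between matched blocks and mapping $p$ to $p'$, we obtain a bijection that is continuous at $p$, and whose inverse is continuous at $p'$. Since blocks are open, it is an isomorphism.
\end{proof}

\begin{theorem}\label{theorem_zero}
Every zero-dimensional Polish space has either countably many or perfectly many types.
\end{theorem}
\begin{proof}
Let $X$ be an infinite zero-dimensional Polish space, and set $N=N(X)$. If $N^{(r)}=\varnothing$ for some $r\in\omega$, then Lemma \ref{lemma_finite_rank} shows that there are only countably many pairs $(X,D)$ up to isomorphism. That is, $X$ has countably many types. So assume that $N^{(r)}\neq\varnothing$ for every $r\in\omega$.

Fix a countable dense $D\subseteq X\setminus N$. We will find pairwise disjoint countable sets $L_k\subseteq N$ for $k\in\omega$ such that the sets $D\cup\bigcup_{k\in u}L_k$ for $u\subseteq\omega$ have pairwise distinct types. By $(\dagger)$, this will give perfectly many types.

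If $N$ is countable, then it is scattered, and the sets $L_k=N^{(k)}\setminus N^{(k+1)}$ are non-empty and invariant under $\HH(X)$. So they are as required.

If $N$ is uncountable, then it contains a copy $C$ of $2^\omega$. Pick pairwise disjoint non-empty clopen subsets $C_k$ of $C$. Let $L_k\subseteq C_k$ be a copy of the space obtained from the ordinal $\omega^{k+2}+1$ by deleting its points of Cantor-Bendixson rank $k+1$. Exactly one point of $L_k$ has no compact neighborhood in $L_k$, and its rank in $L_k$ is $k+1$. Since $\bigcup_{k\in u}L_k$ is a topological sum, its homeomorphism type determines $u$. As $N$ is invariant under $\HH(X)$, the sets $L_k$ are as required.
\end{proof}

\section{Open questions}

Our proof of Theorem \ref{theorem_spectrum} uses $\sigma$-compactness to show that $\sim_X$ is analytic. Without this assumption, Theorem \ref{theorem_burgess} does not apply, and we cannot answer the following question.

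\begin{question}
Is it consistent that some Polish space has exactly $\kappa$ types, where $\aleph_1<\kappa<\cccc$?
\end{question}

In view of Proposition \ref{proposition_locally_compact}, it would be interesting to know how close to locally compact an example can be. In our construction, the weight is recorded by the single point $\ast$, but local compactness also fails at every vertex.

\begin{question}
Is there a space as in Theorem \ref{theorem_main} in which all points but one have a compact neighborhood?
\end{question}

Finally, Theorems \ref{theorem_hvm} and \ref{theorem_zero} show that no zero-dimensional Borel space has an intermediate number of types. We do not know what happens without definability assumptions.

\begin{question}
In $\ZFC$, is there a zero-dimensional space with exactly $\aleph_1$ types?
\end{question}

\begin{thebibliography}{99}

\bibitem{agostini_medini} C. Agostini, A. Medini. \emph{Every finite-dimensional analytic space is $\sigma$-homogeneous.} arXiv:2403.14378 (2024).

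\bibitem{anderson_1} R. D. Anderson. \emph{A characterization of the universal curve and a proof of its homogeneity.} Ann. of Math. 67 (1958), 313--324.

\bibitem{anderson_2} R. D. Anderson. \emph{One-dimensional continuous curves and a homogeneity theorem.} Ann. of Math. 68 (1958), 1--16.

\bibitem{anderson_curtis_van_mill} R. D. Anderson, D. W. Curtis, J. van Mill. \emph{A fake topological Hilbert space.} Trans. Amer. Math. Soc. 272 (1982), 311--321.

\bibitem{banach} S. Banach. \emph{Un th\'eor\`eme sur les transformations biunivoques.} Fund. Math. 6 (1924), 236--239.

\bibitem{bennett} R. Bennett. \emph{Countable dense homogeneous spaces.} Fund. Math. 74 (1972), 189--194.

\bibitem{bestvina} M. Bestvina. \emph{Characterizing $k$-dimensional universal Menger compacta.} Mem. Amer. Math. Soc. 71 (1988), no. 380.

\bibitem{burgess} J. P. Burgess. \emph{Equivalences generated by families of Borel sets.} Proc. Amer. Math. Soc. 69 (1978), 323--326.

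\bibitem{van_engelen} F. van Engelen. \emph{On the homogeneity of infinite products.} Topology Proc. 17 (1992), 303--315.

\bibitem{engelking} R. Engelking. \emph{General topology.} Revised edition. Heldermann Verlag, Berlin, 1989.

\bibitem{gillam} W. D. Gillam. \emph{Embeddable properties of countable metric spaces.} Topology Appl. 148 (2005), 63--82.

\bibitem{hrusak_van_mill_nearly} M. Hru\v{s}\'ak, J. van Mill. \emph{Nearly countable dense homogeneous spaces.} Canad. J. Math. 66 (2014), 743--758.

\bibitem{hrusak_van_mill_open} M. Hru\v{s}\'ak, J. van Mill. \emph{Open problems on countable dense homogeneity.} Topology Appl. 241 (2018), 185--196.

\bibitem{hrusak_zamora} M. Hru\v{s}\'ak, B. Zamora Avil\'es. \emph{Countable dense homogeneity of definable spaces.} Proc. Amer. Math. Soc. 133 (2005), 3429--3435.

\bibitem{kechris} A. S. Kechris. \emph{Classical descriptive set theory.} Graduate Texts in Mathematics 156. Springer-Verlag, New York, 1995.

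\bibitem{kulikov} V. Kulikov. \emph{Classification and non-classification of homeomorphism relations.} arXiv:1407.7164 (2014).

\bibitem{laver} R. Laver. \emph{On Fra\"iss\'e's order type conjecture.} Ann. of Math. 93 (1971), 89--111.

\bibitem{mazurkiewicz_sierpinski} S. Mazurkiewicz, W. Sierpi\'nski. \emph{Contribution \`a la topologie des ensembles d\'enombrables.} Fund. Math. 1 (1920), 17--27.

\bibitem{michalewski} H. Michalewski. \emph{Homogeneity of $\mathcal{K}(\QQQ)$.} Tsukuba J. Math. 24 (2000), 297--302.

\bibitem{mirsky} L. Mirsky. \emph{A dual of Dilworth's decomposition theorem.} Amer. Math. Monthly 78 (1971), 876--877.

\end{thebibliography}

\end{document}
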